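\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolating sequences on the tridisc]
{Interpolating sequences and von Neumann's inequality for commuting contractions on the tridisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D^3$ be the unit tridisc and, for a holomorphic function $f$ on $\D^3$, let $\|f\|_{\SA}$ be the
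supremum of $\|f(T)\|$ over all commuting triples $T$ of strict contractions on a Hilbert space.
We consider the interpolation problem
\[
 f(\lambda_i)=w_i,\quad i\in\N,
\]
with bounded data $(w_i)$. We construct a sequence $(\lambda_i)$ for which this problem always has a
solution in $H^\infty(\D^3)$, but for some data has no solution with $\|f\|_{\SA}<\infty$.
Hence the Agler--McCarthy description of the interpolating sequences of the bidisc is false in three or
more variables. The same construction yields, for all large $n$, a nonzero polynomial $P$ of degree at
most $n$ such that
\[
 \|P\|_{\SA}\geq c\,\Big(\frac{\log n}{\log\log n}\Big)^{\frac12}\|P\|_\infty ,
\]
where $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Interpolation by bounded holomorphic functions has long been studied by Hilbert space methods.
Carleson \cite{Carleson} described the interpolating sequences of the disc, and the work of Shapiro and
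Shields \cite{SS} leads to an equivalent description by means of a Gram matrix. Berndtsson, Chang and Lin
\cite{BCL} showed that the natural analogues of Carleson's conditions cease to be equivalent on the polydisc.
For the bidisc a complete answer was found by Agler and McCarthy \cite{AM01}: a sequence is interpolating
if and only if the Gram matrices of all admissible kernels are uniformly bounded above and below.
Their proof rests on And\^o's extension \cite{Ando} of von Neumann's inequality \cite{vN} to two commuting
contractions. The Gram matrix condition is meaningful, and sufficient, in any number of variables.
To our knowledge it has remained open whether it is also necessary in three or more variables.
Here we show that it is not.

For three commuting contractions von Neumann's inequality fails, see Varopoulos \cite{Var} and Crabb and
Davie \cite{CD}. Let $V(n)$ be the least constant such that
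\begin{equation}\label{eq-V}
 \|P(T_1,T_2,T_3)\|\leq V(n)\sup_{z\in\D^3}|P(z)|
\end{equation}
for all commuting contractions $T_1,T_2,T_3$ and all polynomials $P$ of degree at most $n$.
Hartz \cite{Hartz} proved that $V(n)\leq C\log(n+1)$, and that the constant stays bounded if only homogeneous
polynomials are allowed. For $N\times N$ matrices Daher obtained the bound $C(\log (N+1))^3$,
see \cite[Corollary 4.21]{Pisier}. Methods for estimating the left-hand side of \eqref{eq-V} were developed by Hartz and Wang
\cite{HW}. Very recently it was shown in \cite{Triples} that $V(n)$ is unbounded, which answers a
long-standing question. That fact alone does not decide the interpolation problem, because on a sparse set a
polynomial which violates \eqref{eq-V} badly may agree with a function which does not. We make no use of
\cite{Triples}.

The paper is arranged as follows. Section \ref{sec-sa} fixes the terminology and recalls two theorems of Agler.
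In section \ref{sec-riesz} we introduce a family of Riesz products and build a bounded polynomial which is
correlated with each of them. In section \ref{sec-main} we prove that a function of small Schur--Agler norm
cannot have this property. Section \ref{sec-int} transfers this estimate to finite sets of points and completes
the proof of our main result, which reads as follows.

\begin{theorem}\label{thm-int}
There exists a sequence $(\lambda_i)$ in $\D^3$ with the following two properties.
\begin{enumerate}
\item[(1)] For every bounded sequence $(w_i)$ there is $f\in H^\infty(\D^3)$ with $f(\lambda_i)=w_i$ for all $i$.
\item[(2)] There is a sequence $(w_i)$ of unimodular numbers such that $\|f\|_{\SA}=\infty$ for every
holomorphic $f$ with $f(\lambda_i)=w_i$ for all $i$.
\end{enumerate}
Moreover, $(\lambda_i)$ does not satisfy the Gram matrix condition of Agler and McCarthy.
\end{theorem}

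On the way we obtain a lower bound for $V(n)$ whose order, as far as we know, is new.

\begin{theorem}\label{thm-growth}
There is a constant $c>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq-growth}
 V(n)\geq c\,\Big(\frac{\log n}{\log\log n}\Big)^{\frac12}.
\end{equation}
\end{theorem}

The same lower bound holds in terms of the size of the matrices, and for homogeneous polynomials in four
variables, see Corollary \ref{coro-mat}. We do not determine the exact order of $V(n)$: a gap between
\eqref{eq-growth} and the bound of Hartz remains. It is discussed in section \ref{sec-final}.
The combinatorial examples which we need are given in Appendix \ref{sec-app}.

\begin{remark}
Damping peak functions by exponentials of analytic completions, as we do in section \ref{sec-riesz}, is a device
from Jones' interpolation formula \cite{Jones}. Analytic cut-offs in one variable at a time were used on the
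bidisc by Kislyakov \cite{Kis} and Bourgain \cite{Bourgain}. The example in Lemma \ref{lem-lex} is a
three-dimensional form of the extremal example for the theorem of Erd\H{o}s and Szekeres \cite{ES}.
\end{remark}

\section{The Schur--Agler norm}\label{sec-sa}

We write $\mu$ for the normalized Haar measure on $\T^3$, and all integrals are taken over $\T^3$.
The standard basis of $\Z^3$ is $e_1,e_2,e_3$, and $\mathbf 1=(1,1,1)$. For $a,b\in\Z^3$ we put
$a\circ b=(a_1b_1,a_2b_2,a_3b_3)$, and $a\leq b$ is understood coordinatewise. The spectrum of a function on
$\T^3$ is the support of its Fourier transform. Trigonometric polynomials are evaluated off the torus as
Laurent polynomials.

\begin{defi}
The Schur--Agler norm of a holomorphic function $f$ on $\D^3$ is
$\|f\|_{\SA}=\sup\|f(T)\|$, where $T=(T_1,T_2,T_3)$ runs through all commuting triples of Hilbert space
operators with $\|T_l\|<1$.
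\end{defi}

Clearly $\|f\|_\infty\leq\|f\|_{\SA}$. The norm does not change if $f$ is composed with an automorphism of $\D$
in one of the variables. The constant $V(n)$ is the largest value of $\|P\|_{\SA}/\|P\|_\infty$ over nonzero
polynomials of degree at most $n$.

\begin{defi}
A positive definite kernel $K$ on a set $X\subset\D^3$ is admissible if the kernels
$(1-z_l\overline{z'_l})K(z,z')$, $l=1,2,3$, are positive semidefinite. Its Gram matrix is
\[
 G^K=\Big(K(z,z')\,K(z,z)^{-\frac12}K(z',z')^{-\frac12}\Big)_{z,z'\in X}.
\]
We say that $X$ satisfies the Gram matrix condition if there is $M$ such that $M^{-1}I\leq G^K\leq MI$
for every admissible kernel $K$ on $X$.
\end{defi}

The next two statements are due to Agler, see \cite{Agler} and \cite[Chapter 11]{AM02}.

\begin{theorem}\label{thm-agler}
\textup{(1)} If $\|f\|_{\SA}\leq1$, then there exist a Hilbert space
$\mathcal H=\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3$, a contraction $A$ on $\mathcal H$ and vectors
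$x,y\in\mathcal H$ of norm at most $1$ such that
\begin{equation}\label{eq-real}
 f(z)=f(0)+y^*Z(z)\big(I-AZ(z)\big)^{-1}x,\qquad z\in\D^3.
\end{equation}
Here $Z(z)=\sum_l z_l\Pi_l$, $\Pi_l$ is the orthogonal projection onto $\mathcal H_l$, and
$y^*=\langle\,\cdot\,,y\rangle$.

\textup{(2)} Let $X\subset\D^3$ be finite and $w:X\to\mathbb C$. If the kernel
$\big(M^2-w(z)\overline{w(z')}\big)K(z,z')$ is positive semidefinite for every admissible $K$ on $X$, then
$w$ is the restriction of a function $f$ with $\|f\|_{\SA}\leq M$.
\end{theorem}

\section{Riesz products and peak polynomials}\label{sec-riesz}

Throughout the paper $r$ is an integer larger than a suitable absolute constant, and $D=r^3$.
We work with a set of scales of the following kind.

\begin{assumption}\label{assu-01}
The set $\Lambda\subset\{1,\dots,m\}^3$ has $D$ elements. Whenever $i\neq j$ and $\Lambda'\subset\Lambda$
satisfies $(k_i-k'_i)(k_j-k'_j)\geq0$ for all $k,k'\in\Lambda'$, the set $\Lambda'$ has at most $r$ elements.
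\end{assumption}

We fix an integer $t$ with $10r\leq t\leq10r^2$ and put
\begin{equation}\label{eq-par}
 s=10r,\qquad B=2t,\qquad \kappa=(12D+2)B^3,\qquad R=r^{16}.
\end{equation}
Thus $Ds^{-3}=10^{-3}$, $B^3=O(r^6)$ and $\kappa=O(r^9)$. For $k\in\Lambda$ let
$\nu(k)=(R^{k_1},R^{k_2},R^{k_3})$. Define
\[
 v^1=(-1,1,1),\qquad v^2=B\,(1,-1,1),\qquad v^3=B^2(1,1,-1),
\]
\[
 \Gamma=\{n_1v^1+n_2v^2+n_3v^3:\ n_\sigma\in\Z,\ |n_\sigma|\leq B-2\}.
\]
All coordinates of an element of $\Gamma$ have modulus less than $B^3$. Since $(B-2)(1+B)<B^2$, the
following rule holds.
\begin{equation}\label{eq-sign}
\begin{minipage}{0.85\textwidth}
If $\gamma=\sum n_\sigma v^\sigma\in\Gamma$ and $\sigma$ is the largest index with $n_\sigma\neq0$, then
every coordinate of $\gamma$ is nonzero and has the same sign as the corresponding coordinate of
$n_\sigma v^\sigma$.
\end{minipage}
\end{equation}

Let $F_n(\zeta)=\sum_{|j|<n}(1-|j|/n)\zeta^j$ be the Fej\'er kernel, so that $0\leq F_n\leq n$ on $\T$.
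With $\zeta_{k,\sigma}(z)=z^{v^\sigma\circ\nu(k)}$ we set
\[
 \rho_k=\prod_{\sigma=1}^3F_t(\zeta_{k,\sigma}),\qquad
 p_k=s^{-3}\prod_{\sigma=1}^3F_s(\zeta_{k,\sigma}).
\]
Then $\rho_k\geq0$ and $0\leq p_k\leq1$ on $\T^3$. The Fourier coefficients of $\rho_k$ and of $p_k$ are
nonnegative and even, and their sums are $t^3$ and $1$ respectively. The functions $\rho_k$, $p_k$ and the
product of any two of them have their spectra in $\Gamma\circ\nu(k)$. By \eqref{eq-sign},
\begin{equation}\label{eq-means}
 \int\rho_k\dmu=1,\qquad\int p_k\dmu=s^{-3},\qquad
 \int p_k\rho_k\dmu\geq\max\Big\{\frac23,\,1-\frac st\Big\}^3 .
\end{equation}
Indeed, the last integral is the cube of $s^{-1}\sum_{|j|<s}(1-|j|/s)(1-|j|/t)$.

\begin{lemma}\label{lem-indep}
Let $k^1,\dots,k^q\in\Lambda$ be distinct, where $q\leq3$, and let $\phi_i$ have its spectrum in
$\Gamma\circ\nu(k^i)$. Then $\int\prod_i\phi_i\dmu=\prod_i\int\phi_i\dmu$.
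\end{lemma}

\begin{proof}
Suppose that $\sum_i\gamma^i\circ\nu(k^i)=0$ with $\gamma^i\in\Gamma$ not all zero, and discard the indices
with $\gamma^i=0$. Two or three indices remain. Choose a coordinate $l$ in which the remaining $k^i$ are not all
equal. One of the values $k^i_l$ is then taken exactly once. So the $l$-th coordinate of the sum is a combination
of distinct powers of $R$ whose integer coefficients have modulus less than $3B^3<R$, and by \eqref{eq-sign}
one of the coefficients is nonzero. Such a combination cannot vanish.
\end{proof}

We now pass to the peak polynomials. For $l\in\{1,2,3\}$ let
\[
 q_{k,l}(z)=s^{-3}+2\sum_{n:\ n_l>0}\widehat{p_k}(n)z^n .
\]
By \eqref{eq-sign} we have $\re q_{k,l}=p_k$ on $\T^3$. Also $|q_{k,l}|\leq2$ on $\T^3$ and
$\int|q_{k,l}|^2\dmu\leq4s^{-3}$.

Let $\Lambda(k)$ be the set of those $k'\in\Lambda\setminus\{k\}$ which exceed $k$ strictly in at most one
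coordinate. For $k'\in\Lambda(k)$ choose $l=l(k,k')$ such that $k'_j\leq k_j$ for both $j\neq l$.
As there are only three coordinates,
\begin{equation}\label{eq-tour}
 k\neq k'\quad\Longrightarrow\quad k'\in\Lambda(k)\ \text{ or }\ k\in\Lambda(k').
\end{equation}
With $E(w)=\sum_{j=0}^{12D}w^j/j!$ we define
\begin{equation}\label{eq-g}
 h_k=\sum_{k'\in\Lambda(k)}q_{k',\,l(k,k')},\qquad g_k=z^{\kappa\nu(k)}\,p_k\,E(-h_k).
\end{equation}

\begin{proposition}\label{prop-peak}
The functions $g_k$ have the following properties.
\begin{enumerate}
\item[(1)] Each $g_k$ is a polynomial, divisible by $z^{\nu(k)}$, of degree at most $R^{m+1}$ in each variable.
\item[(2)] $\sum_{k\in\Lambda}|g_k|\leq4$ on $\overline{\D}{}^3$.
\item[(3)] The polynomial $P=\sum_{k\in\Lambda}g_k$ satisfies
$\big|\int P\,z^{-\kappa\nu(k)}\rho_k\dmu\big|\geq\frac15$ for every $k\in\Lambda$.
\end{enumerate}
\end{proposition}

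\begin{proof}
(1) Let $z^n$ occur in $q_{k',l}$, where $k'\in\Lambda(k)$ and $l=l(k,k')$. Then $n_l\geq0$, and
$|n_j|\leq B^3R^{k'_j}\leq B^3R^{k_j}$ for $j\neq l$. So all exponents of $h_k$, and also those of $p_k$, are
at least $-B^3\nu(k)$. Hence all exponents of $g_k$ are at least $(\kappa-(12D+1)B^3)\nu(k)\geq\nu(k)$.
Their coordinates are at most $2\kappa R^m\leq R^{m+1}$.

(2) On $\T^3$ we have $|h_k|\leq2D$, and therefore
\begin{equation}\label{eq-taylor}
 |E(-h_k)-e^{-h_k}|\leq\sum_{j>12D}\Big(\frac{2eD}{j}\Big)^j\leq2^{-12D}.
\end{equation}
Fix a point of $\T^3$ and put $d_k=\re h_k=\sum_{k'\in\Lambda(k)}p_{k'}\geq0$. For $\tau\geq0$ let
$\sigma(\tau)=\sum_{k:\,d_k\leq\tau}p_k$. By \eqref{eq-tour} and since $p_k\leq1$,
\[
 \sigma(\tau)^2\leq\sum_{k:\,d_k\leq\tau}\big(p_k^2+2p_kd_k\big)\leq(1+2\tau)\,\sigma(\tau).
\]
Thus $\sum_kp_ke^{-d_k}=\int_0^\infty e^{-\tau}\sigma(\tau)\,\mathrm d\tau\leq3$. Together with
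\eqref{eq-taylor} this proves (2) on $\T^3$. The maximum principle, applied to sums $\sum_k\theta_kg_k$ with
$|\theta_k|=1$, gives it on the closed tridisc.

(3) We expand $|h_k|^2$ and apply Lemma \ref{lem-indep} to each term. This gives
\[
 \int|h_k|^2\rho_k\dmu\leq D^2s^{-6}+4Ds^{-3}\leq(0.07)^2 .
\]
Since $\re h_k\geq0$, we have $|e^{-h_k}-1|\leq|h_k|$. So \eqref{eq-means} and \eqref{eq-taylor} yield
\[
 \re\int g_k\,z^{-\kappa\nu(k)}\rho_k\dmu\geq\frac8{27}-0.07-2^{-12D}\geq0.22 .
\]
Finally, $|g_{k'}|\leq2p_{k'}$ on $\T^3$, and Lemma \ref{lem-indep} gives
$\sum_{k'\neq k}\int|g_{k'}|\rho_k\dmu\leq2Ds^{-3}=0.002$.
\end{proof}

\section{Inequalities for Schur--Agler functions}\label{sec-main}

We keep Assumption \ref{assu-01} and the notation of section \ref{sec-riesz}. The following estimate is the
heart of the paper. Its proof comes after three lemmas.

\begin{theorem}\label{thm-key}
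For $k\in\Lambda$ let $\Psi_k$ be a polynomial such that the spectrum of $\Psi_k\rho_k$ lies in the box
\[
 \mathcal B_k=\{n\in\Z^3:\ 2R^{k_l}\leq n_l<R^{k_l+1}\text{ for }l=1,2,3\}.
\]
Then every $f$ with $\|f\|_{\SA}<\infty$ satisfies
\begin{equation}\label{eq-key}
 \sum_{k\in\Lambda}\Big|\int f\,\overline{\Psi_k}\,\rho_k\dmu\Big|
 \leq18\,t\,r\,\|f\|_{\SA}\max_{k\in\Lambda}\|\Psi_k\|_\infty .
\end{equation}
\end{theorem}

The trivial bound has $r^3$ in place of $18tr$. Each integral in \eqref{eq-key} is a finite combination of
Taylor coefficients of $f$. We may therefore assume that $\|f\|_{\SA}\leq1$, replace $f(z)$ by $f(\theta z)$,
and let $\theta\uparrow1$ at the end. Thus, in the three lemmas, $f$ is given by \eqref{eq-real} with
$\|A\|<1$. We write $Z=Z(z)$ and introduce the expansions
\[
 (I-AZ)^{-1}x=\sum_{c\in\N_0^3}a_cz^c,\qquad (I-A^*Z)^{-1}y=\sum_{c\in\N_0^3}b_cz^c .
\]
Then $a_0=x$, $b_0=y$ and, for $c\neq0$,
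\begin{equation}\label{eq-rec}
 a_c=A\sum_l\Pi_la_{c-e_l},\qquad b_c=A^*\sum_l\Pi_lb_{c-e_l},
\end{equation}
where terms with an index outside $\N_0^3$ are zero. On $\T^3$ we also put
\[
 \Theta=(I+AZ)(I-AZ)^{-1},\qquad W=\tfrac12(\Theta+\Theta^*).
\]
Since $AZ$ is a strict contraction, $W\geq0$.

For $k\in\Lambda$ consider the set
\[
 \Sigma_k=\{c\in\N_0^3:\ c_l<R^{k_l}\text{ for at least two indices }l\}.
\]
It is a neighbourhood of the coordinate axes, and it contains every $c'\in\N_0^3$ with $c'\leq c\in\Sigma_k$.
We have $c\in\Sigma_k$ and $c+e_l\notin\Sigma_k$ exactly when, for one of the two ways of writing
$\{l,j,i\}=\{1,2,3\}$,
\begin{equation}\label{eq-exit}
 c_l=R^{k_l}-1,\qquad c_j<R^{k_j},\qquad c_i\geq R^{k_i}.
\end{equation}
Let $\partial_{lj}(k)$ be the set of all $c\in\N_0^3$ which satisfy \eqref{eq-exit} and $c_i<R^{k_i+1}$.
For each of the six ordered pairs $(l,j)$ we define $\mathcal H_l$-valued trigonometric polynomials
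\[
 \xi_{k,lj}=\sum_{c\in\partial_{lj}(k)}z^c\,\Pi_la_c,\qquad
 \eta_{k,lj}=\sum_{c\in\partial_{lj}(k)}z^{-c-e_l}\,\Pi_lb_c .
\]

\begin{lemma}\label{lem-cut}
For $n\in\mathcal B_k$, the Taylor coefficient $\widehat f(n)$ equals the $n$-th Fourier coefficient of
\[
 \sum_{(l,j)}\ \sum_{(l',j')}\big\langle W\xi_{k,lj},\,\eta_{k,l'j'}\big\rangle .
\]
\end{lemma}

\begin{proof}
Put $a=(I-AZ)^{-1}x$ and $\beta=y^*(I-ZA)^{-1}=\sum_cz^cb_c^*$. Let $a^0$ and $\beta^0$ be the parts of these
series with $c\in\Sigma_k$, and let
\[
 \xi=\sum z^c\,\Pi_la_c,\qquad \chi=\sum z^c\,b_c^*\Pi_l ,
\]
both sums being over all pairs $(c,l)$ with $c\in\Sigma_k$ and $c+e_l\notin\Sigma_k$. By \eqref{eq-rec},
\[
 (I-AZ)a^0=x-AZ\xi,\qquad \beta^0(I-ZA)=y^*-\chi ZA .
\]
Hence $a=a^0+(I-AZ)^{-1}AZ\xi$ and $\beta=\beta^0+\chi ZA(I-ZA)^{-1}$. We have
$y^*Z(I-AZ)^{-1}=\beta Z$, $\beta ZA=\beta-y^*$ and $A(I-ZA)^{-1}Z=\frac12(\Theta-I)$. Therefore
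\begin{align*}
 f-f(0)&=y^*Za^0+\beta ZAZ\xi\\
 &=y^*Z(a^0-\xi)+\beta^0Z\xi-\tfrac12\chi Z\xi+\tfrac12\chi Z\Theta\xi .
\end{align*}
For any $c,c'\in\Sigma_k$ there is an index $i$ such that $c_i<R^{k_i}$ and $c'_i<R^{k_i}$. So no exponent of the
form $c+c'+e_l-n'$, with $c,c'\in\Sigma_k$ and $n'\geq0$, lies in $\mathcal B_k$. It follows that only the term
$\frac12\chi Z\Theta\xi$ contributes to $\widehat f(n)$.

All factors of this term are power series. Its coefficients on $\mathcal B_k$ are thus unchanged if we delete from
$\xi$ and $\chi$ the terms for which some $c_i\geq R^{k_i+1}$. After the deletion
$\xi=\sum\xi_{k,lj}$ and $\chi Z=\sum\eta_{k,lj}^*$ on $\T^3$. Finally, the exponents of $\chi Z\Theta^*\xi$ are
of the form excluded above, so $\frac12\Theta$ may be replaced by $W$.
\end{proof}

The next lemma explains the choice of signs in $v^1,v^2,v^3$. Although $\|\rho_k\|_\infty=t^3$, only one of the
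three factors of $\rho_k$ costs anything.

\begin{lemma}\label{lem-res}
If $u=\xi_{k,lj}$ or $u=\eta_{k,lj}$, then
\[
 \int\langle Wu,u\rangle\,\rho_k\dmu\leq t\int\|u\|^2\dmu .
\]
\end{lemma}

\begin{proof}
Write $u=\sum_cu_cz^c$ and $\nu=\nu(k)$. All $u_c$ belong to $\mathcal H_l$. Any two exponents $c,c'$ of $u$
satisfy $c_l=c'_l$ and $|c_j-c'_j|<\nu_j$. We have $\rho_k\leq t\rho'$, where
$\rho'=F_t(\zeta_{k,l})F_t(\zeta_{k,j})$. Since $W\geq0$, it suffices to show that the number
\[
 \int\langle Wu,u\rangle\,\rho'\dmu
 =\sum_{\gamma\in\Gamma}\sum_{c,c'}\widehat{\rho'}(\gamma\circ\nu)\,
 \big\langle\widehat W(c'-c-\gamma\circ\nu)u_c,\,u_{c'}\big\rangle
\]
equals $\sum_c\|u_c\|^2$.

The $l$-th and $j$-th coordinates have opposite signs both in $v^l$ and in $v^j$. So by \eqref{eq-sign} every
$\gamma\neq0$ which occurs has $\gamma_l\gamma_j<0$. The $l$-th and $j$-th coordinates of
$c'-c-\gamma\circ\nu$ are then nonzero and of opposite signs as well. But the spectrum of $W$ lies in
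$\N_0^3\cup(-\N_0^3)$, and so these terms vanish.

It remains to consider $\gamma=0$. The function $(\Theta-I)\Pi_l=2z_l(I-AZ)^{-1}A\Pi_l$ is divisible by $z_l$.
Hence $\Pi_l\widehat W(n)\Pi_l=0$ whenever $n_l=0$ and $n\neq0$, whereas $\widehat W(0)=I$.
This leaves exactly $\sum_c\|u_c\|^2$.
\end{proof}

\begin{lemma}\label{lem-flux}
We have
\[
 \sum_{k\in\Lambda}\sum_{(l,j)}\int\|\xi_{k,lj}\|^2\dmu\leq3r,\qquad
 \sum_{k\in\Lambda}\sum_{(l,j)}\int\|\eta_{k,lj}\|^2\dmu\leq3r .
\]
\end{lemma}

\begin{proof}
We prove the first inequality, the second being obtained by writing $b_c$ for $a_c$. Put $\pi_0=1$ and
$\pi_c=\sum_l\|\Pi_la_{c-e_l}\|^2$ for $c\neq0$. By \eqref{eq-rec},
$\sum_l\|\Pi_la_c\|^2=\|a_c\|^2\leq\pi_c$. Consider the random path which starts at $0$ and, when at $c$, moves
to $c+e_l$ with probability $\|\Pi_la_c\|^2/\pi_c$, and stops with the remaining probability. By induction on
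$c_1+c_2+c_3$, it visits $c$ with probability $\pi_c$, and makes the step from $c$ to $c+e_l$ with probability
$\|\Pi_la_c\|^2$.

The path leaves $\Sigma_k$ at most once. By Parseval's identity, the sum to be estimated is therefore the expected
number of $k\in\Lambda$ for which the path makes a step from some $c\in\partial_{lj}(k)$ to $c+e_l$.
Let $i$ be the third index. The point $c'=c+e_l$ of the path satisfies
\[
 R^{k_l}\leq c'_l<R^{k_l+1},\qquad R^{k_i}\leq c'_i<R^{k_i+1}.
\]
As the path is increasing, any two such $k,k'$ with the same set $\{l,i\}$ satisfy
$(k_l-k'_l)(k_i-k'_i)\geq0$. By Assumption \ref{assu-01} there are at most $r$ of them for each of the three
sets $\{l,i\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Let $\|\cdot\|_2$ denote the norm of $L^2(\mu;\mathcal H)$. We apply Lemma \ref{lem-cut}, then the
Cauchy--Schwarz inequality for the positive form $\int\langle Wu,u'\rangle\rho_k\dmu$, and then
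Lemma \ref{lem-res}. We obtain
\begin{align*}
 \Big|\int f\,\overline{\Psi_k}\,\rho_k\dmu\Big|
 &\leq\|\Psi_k\|_\infty\sum_{(l,j)}\sum_{(l',j')}\int|\langle W\xi_{k,lj},\eta_{k,l'j'}\rangle|\,\rho_k\dmu\\
 &\leq t\,\|\Psi_k\|_\infty\sum_{(l,j)}\|\xi_{k,lj}\|_2\sum_{(l,j)}\|\eta_{k,lj}\|_2\\
 &\leq6t\,\|\Psi_k\|_\infty\Big(\sum_{(l,j)}\|\xi_{k,lj}\|_2^2\Big)^{\frac12}
 \Big(\sum_{(l,j)}\|\eta_{k,lj}\|_2^2\Big)^{\frac12}.
\end{align*}
Summation over $k$, the Cauchy--Schwarz inequality and Lemma \ref{lem-flux} give \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-growth}]
Take the set $\Lambda$ of Lemma \ref{lem-lattice}, for which $m=9r^2$, and let $t=10r$. The polynomials
$\Psi_k=z^{\kappa\nu(k)}$ are allowed in Theorem \ref{thm-key}, because $\kappa-B^3\geq2$ and $\kappa+B^3<R$.
For the polynomial $P$ of Proposition \ref{prop-peak} we get $r^3/5\leq180\,r^2\|P\|_{\SA}$. Thus
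\[
 \|P\|_{\SA}\geq\frac r{900},\qquad\|P\|_\infty\leq4,\qquad \deg P\leq3r^{16(9r^2+1)}.
\]
Given a large $n$, we choose the largest $r$ for which $3r^{16(9r^2+1)}\leq n$. It is of order
$(\log n/\log\log n)^{1/2}$.
\end{proof}

\begin{coro}\label{coro-mat}
There is $c>0$ such that the following statements hold for all large $n$.
\begin{enumerate}
\item[(1)] There are three commuting contractive $n\times n$ matrices $T$ and a nonzero polynomial $P$ with
$\|P(T)\|\geq c\,(\log n/\log\log n)^{1/2}\|P\|_\infty$.
\item[(2)] The same inequality holds for some four commuting contractions $T$ and some nonzero homogeneous
polynomial $P$ of degree $n$ in four variables.
\end{enumerate}
\end{coro}

\begin{proof}
Let $P$ have degree at most $n$, with $\|P\|_\infty=1$ and $\|P\|_{\SA}=V(n)$. Choose a commuting triple $T$ of
contractions and unit vectors $x,y$ with $|\langle P(T)x,y\rangle|\geq V(n)-1$. For (2) take
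$z_4^nP(z_1/z_4,z_2/z_4,z_3/z_4)$ and $T_4=I$.

For (1) let $q=(n+1)^4$, let $S_1,S_2,S_3$ be the nilpotent shifts acting on the three factors of
$(\mathbb C^q)^{\otimes3}$, and let $e$ be the unit vector of this space with equal positive entries.
With $T'_l=T_l\otimes S_l$ we have
\[
 \langle P(T')(x\otimes e),y\otimes e\rangle
 =\sum_c\widehat P(c)\langle T^cx,y\rangle\prod_{l}\Big(1-\frac{c_l}q\Big).
\]
This differs from $\langle P(T)x,y\rangle$ by at most $(n+1)^3n/q\leq1$. As $(T'_l)^q=0$, the invariant
subspace generated by $x\otimes e$ has dimension at most $(n+1)^{12}$. The restriction of $T'$ to it gives
matrices of size at most $(n+1)^{12}$ with $\|P(T')\|\geq V(n)-2$. Adding zero direct summands and applying
Theorem \ref{thm-growth}, we obtain (1).
\end{proof}

\section{Application to interpolating sequences}\label{sec-int}

In this section $\Lambda$ is the set from Lemma \ref{lem-lex}. Thus, for any two distinct $k,k'\in\Lambda$,
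there is an index $l$ with $k'_l>k_l$. We choose
\[
 t=10r\lceil\sqrt r\,\rceil,\qquad Q=r^{14}.
\]
For $k\in\Lambda$ and $\nu=\nu(k)$ define
\[
 \Omega_k=\{\omega\in\T^3:\ \omega_l^{Q\nu_l}=1\text{ for all }l\},\qquad
 \varrho_{k,l}=\exp\Big(-\frac1{Q\nu_l}\Big).
\]
We write $\varrho_k\omega=(\varrho_{k,l}\,\omega_l)_{l=1}^3$ and put
\[
 X_k=\Big\{\varrho_k\omega:\ \omega\in\Omega_k,\ p_k(\omega)\geq\tfrac12\Big\},\qquad
 X^{(r)}=\bigcup_{k\in\Lambda}X_k .
\]
The sets $X_k$ are nonempty and pairwise disjoint. We show that $X^{(r)}$ has a bounded interpolation constant for
$H^\infty$, but not for the Schur--Agler norm. Below, $o(1)$ refers to $r\to\infty$.

\begin{lemma}\label{lem-Hinf}
Every function $w$ on $X^{(r)}$ is the restriction of some $f\in H^\infty(\D^3)$ with
$\|f\|_\infty\leq M_0\max|w|$, where $M_0=24e^6$.
\end{lemma}

\begin{proof}
\textbf{Step I.} We first interpolate on a single grid $\varrho_k\Omega_k$. Let $N\in\N$ and
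$\varrho=e^{-1/N}$. For an $N$-th root of unity $\omega$ put
$L_\omega(z)=N^{-1}\sum_{j<N}(z/\varrho\omega)^j$. Then $L_\omega(\varrho\omega')=\delta_{\omega\omega'}$ for all
$N$-th roots of unity $\omega'$, and
\[
 \sum_\omega|L_\omega(z)|^2=\frac1N\sum_{j<N}|z/\varrho|^{2j}\leq e^2,\qquad z\in\D .
\]
Using products of the functions $L_\omega^2$ in the three variables, we extend any data on $\varrho_k\Omega_k$ to
a polynomial whose supremum norm is at most $e^6$ times that of the data.

\textbf{Step II.} Let $z=\varrho_k\omega\in X_k$. We claim that
\begin{equation}\label{eq-gvalues}
 |g_k(z)|\geq\tfrac13,\qquad |g_{k'}(z)|\leq4e^{-r^2}\quad\text{for }k'\neq k .
\end{equation}
If $k'\neq k$ and $k'_l>k_l$, then $|z_l|^{R^{k'_l}}\leq e^{-R/Q}=e^{-r^2}$. So the second inequality follows from
parts (1) and (2) of Proposition \ref{prop-peak}.

For the first one, note that $|z^{\kappa\nu(k)}|=e^{-3\kappa/Q}=1-o(1)$. For $\gamma\in\Gamma$ we have
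$\varrho_k^{\gamma\circ\nu(k)}=1+O(B^3/Q)$, and hence $p_k(z)=p_k(\omega)+o(1)$. If $k'\in\Lambda(k)$ and
$l=l(k,k')$, then necessarily $k'_l>k_l$. Thus every nonconstant monomial of $q_{k',l}$ has modulus at most
$\exp(-r^2+2B^3/Q)$ at $z$. Consequently $|h_k(z)|\leq Ds^{-3}+o(1)=10^{-3}+o(1)$, and the claim follows from
\eqref{eq-g}.

\textbf{Step III.} Assume that $\max|w|\leq1$. By Step I and \eqref{eq-gvalues} there are polynomials $f_k$ with
$f_k=w/g_k$ on $X_k$ and $\|f_k\|_\infty\leq3e^6$. The function $f=\sum_kg_kf_k$ satisfies
$\|f\|_\infty\leq12e^6$, and on $X^{(r)}$ we have $|f-w|\leq12e^6De^{-r^2}\leq\frac12$. We repeat the construction
with the data $w-f$, and so on, and sum the resulting geometric series.
\end{proof}

\begin{lemma}\label{lem-SA}
Suppose that $f(\varrho_k\omega)=\omega^{\kappa\nu(k)}$ for all $k\in\Lambda$ and all $\varrho_k\omega\in X_k$.
Then $\|f\|_{\SA}\geq\sqrt r/2880$.
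\end{lemma}

\begin{proof}
Let $M=\|f\|_{\SA}<\infty$, so that $1\leq\|f\|_\infty\leq M$. Fix $k$, write $\nu=\nu(k)$, and let
\[
 S_k=\frac1{|\Omega_k|}\sum_{\omega\in\Omega_k}f(\varrho_k\omega)\,\omega^{-\kappa\nu}\rho_k(\omega).
\]
Since $B^3<Q$, the averages of $\rho_k$ and $p_k\rho_k$ over $\Omega_k$ equal their integrals. At the points
$\varrho_k\omega\notin X_k$ we have $1\leq2(1-p_k(\omega))$. Hence, by \eqref{eq-means},
\begin{equation}\label{eq-S1}
 |S_k-1|\leq2M\cdot2\int(1-p_k)\rho_k\dmu\leq\frac{12Ms}t\leq\frac{12M}{\sqrt r}.
\end{equation}

Next we expand $f$ in its Taylor series. With $n(\gamma,j)=(\kappa\mathbf 1+\gamma+Qj)\circ\nu$ and
$|j|=j_1+j_2+j_3$ we get
\[
 S_k=\sum_{\gamma\in\Gamma}\widehat{\rho_k}(\gamma\circ\nu)\sum_{j\in\N_0^3}\widehat f\big(n(\gamma,j)\big)
 \exp\Big(-\frac{3\kappa+\gamma_1+\gamma_2+\gamma_3}Q-|j|\Big).
\]
No $j$ with a negative coordinate occurs, because $\kappa+B^3<Q$. Define
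\[
 \Psi_k=e^{-3\kappa/Q}\,z^{\kappa\nu}\prod_{l=1}^3\ \sum_{j_l=0}^re^{-j_l}z_l^{j_lQ\nu_l}.
\]
Then $\|\Psi_k\|_\infty\leq(1-e^{-1})^{-3}\leq4$, and the spectrum of $\Psi_k\rho_k$ lies in $\mathcal B_k$, since
$\kappa+rQ+B^3<R$. The integral $\int f\,\overline{\Psi_k}\rho_k\dmu$ is obtained from the expansion of $S_k$ by
omitting $\gamma_1+\gamma_2+\gamma_3$ from the exponent and restricting $j$ to $\{0,\dots,r\}^3$. We have
$|\widehat f(n)|\leq M$, and the coefficients of $\rho_k$ are nonnegative with sum $t^3$. As $t\leq20r^{3/2}$, it
follows that, with an absolute constant $C$,
\begin{equation}\label{eq-S2}
 \Big|S_k-\int f\,\overline{\Psi_k}\,\rho_k\dmu\Big|\leq CMt^3\Big(\frac{B^3}Q+e^{-r}\Big)\leq\frac M{\sqrt r}.
\end{equation}

If $M>\sqrt r/26$, there is nothing to prove. Otherwise \eqref{eq-S1} and \eqref{eq-S2} give
$|\int f\,\overline{\Psi_k}\rho_k\dmu|\geq\frac12$ for all $k$. Theorem \ref{thm-key} then shows that
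$r^3/2\leq72\,t\,rM\leq1440\,r^{5/2}M$.
\end{proof}

It remains to place the sets $X^{(r)}$ far away from each other.

\begin{proof}[Proof of Theorem \ref{thm-int}]
Let $r$ run through all sufficiently large integers. Choose pairwise disjoint open discs $U_r$ centred at the
points $\tau_r=e^{i/r}$. Let $\varphi_r(z)=((1+\overline{\tau_r}z)/2)^{j_r}$, with $j_r$ so large that
$|\varphi_r|\leq2^{-r}/(4M_0)$ on $\overline\D\setminus U_r$. There is an automorphism of $\D$ which maps the
first coordinates of all points of $X^{(r)}$ into the set $\{z\in U_r\cap\D:|\varphi_r(z)-1|\leq\frac14\}$. We apply
it in the first variable and denote the image of $X^{(r)}$ by $Y^{(r)}$. Lemmas \ref{lem-Hinf} and \ref{lem-SA}
carry over to $Y^{(r)}$. Let $(\lambda_i)$ be an enumeration of $Y=\bigcup_rY^{(r)}$.

Let $w$ be a function on $Y$ with $|w|\leq1$. Choose $f_r$ with $f_r=w$ on $Y^{(r)}$ and
$\|f_r\|_\infty\leq M_0$. The function $f(z)=\sum_r\varphi_r(z_1)f_r(z)$ is holomorphic and bounded by $2M_0$,
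and $|f-w|\leq\frac12$ on $Y$. Iterating as in Lemma \ref{lem-Hinf}, we obtain (1).

For (2) we prescribe on each $Y^{(r)}$ the unimodular data of Lemma \ref{lem-SA}. Every solution then satisfies
$\|f\|_{\SA}\geq\sqrt r/2880$ for all large $r$.

Finally, suppose that $Y$ satisfies the Gram matrix condition with a constant $M$. Let $K$ be an admissible kernel
on $Y^{(r)}$. Extend it by zero to $Y$ and add $\varepsilon\prod_l(1-z_l\overline{z'_l})^{-1}$. The result is
admissible on $Y$. Letting $\varepsilon\downarrow0$ we see that $M^{-1}I\leq G^K\leq MI$. If $w$ is unimodular and
$\Delta$ is the diagonal matrix with entries $w(z)$, then $\Delta G^K\Delta^*\leq MI\leq M^2G^K$. So, by part (2) of
Theorem \ref{thm-agler}, all unimodular data on $Y^{(r)}$ are interpolated with $\|f\|_{\SA}\leq M$.
For large $r$ this contradicts Lemma \ref{lem-SA}.
\end{proof}

\section{Final comments}\label{sec-final}

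Theorem \ref{thm-int} holds on $\D^d$ for every $d\geq3$, since one may append zero coordinates to the points
$\lambda_i$. Together with \cite{AM01} this gives a complete answer.

\begin{coro}
The Gram matrix condition characterizes the interpolating sequences for $H^\infty(\D^d)$ if and only if $d\leq2$.
\end{coro}

The number of variables enters our argument twice, in opposite directions. Property \eqref{eq-tour}, on which the
construction of the bounded polynomial depends, needs $d\leq3$. The gain in Theorem \ref{thm-key} needs $d\geq3$,
as it comes from the fact that a path leaving $\Sigma_k$ already determines two coordinates of $k$.

Theorem \ref{thm-growth} and \cite[Proposition 3.1]{Hartz} give
\[
 c\,\Big(\frac{\log n}{\log\log n}\Big)^{\frac12}\leq V(n)\leq C\log n
\]
for large $n$. We do not know which exponent between $\frac12$ and $1$ is the true one. The source of the loss in
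our proof is the factor $t$ in Lemma \ref{lem-res}. It has to be of order at least $D^{1/3}$ in order that the sets
on which the $p_k$ are large be essentially disjoint.

\appendix

\section{Appendix}\label{sec-app}

We exhibit the two sets of scales used above. The first one uses few values in each coordinate, and the second one
is an antichain.

\begin{lemma}\label{lem-lattice}
There is a set $\Lambda$ which satisfies Assumption \ref{assu-01} with $m=9r^2$.
\end{lemma}

\begin{proof}
The numbers $\alpha_1=2r-1$, $\alpha_2=2r$, $\alpha_3=2r+1$ are pairwise coprime. For $u\in\{1,\dots,r\}^3$ put
\[
 k_l(u)=3r^2+\alpha_1u_1+\alpha_2u_2+\alpha_3u_3-2\alpha_lu_l,\qquad l=1,2,3 .
\]
Then $1\leq k_l(u)\leq9r^2$. If $\{i,j,l\}=\{1,2,3\}$, we have
\[
 k_i+k_j=6r^2+2\alpha_lu_l,\qquad k_i-k_j=2(\alpha_ju_j-\alpha_iu_i).
\]
Since $\alpha_i,\alpha_j\geq r$ are coprime, the pair $(k_i,k_j)$ determines $u$. So the set $\Lambda$ of all
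$k(u)$ has $r^3$ elements. Moreover, two distinct elements with $(k_i-k'_i)(k_j-k'_j)\geq0$ have different values
of $k_i+k_j$, and this sum takes only $r$ values.
\end{proof}

\begin{lemma}\label{lem-lex}
There is a set $\Lambda$ which satisfies Assumption \ref{assu-01} with $m=r^3$, and in which each element exceeds
every other element strictly in some coordinate.
\end{lemma}

\begin{proof}
For $u\in\{0,\dots,r-1\}^3$ put
\[
 k_l(u)=1+r^{3-l}(r-1-u_l)+\sum_{\sigma\neq l}r^{3-\sigma}u_\sigma,\qquad l=1,2,3 .
\]
Let $u\neq u'$ and let $\sigma$ be the first index at which they differ, say $u_\sigma>u'_\sigma$. Then
$k_l(u)>k_l(u')$ for $l\neq\sigma$, while $k_\sigma(u)<k_\sigma(u')$. So the $k(u)$ are distinct and have the
second property. If $(k_i(u)-k_i(u'))(k_j(u)-k_j(u'))\geq0$ with $i\neq j$, then $\sigma$ is the third index $l$,
and in particular $u_l\neq u'_l$. Hence a set $\Lambda'$ as in Assumption \ref{assu-01} has at most $r$ elements.
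\end{proof}

\end{document}
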